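\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\CCF}{\textsc{$\C$-Coalition Formation}}
\newcommand{\TCF}{\textsc{Typed $\C$-Coalition Formation}}
\newcommand{\QS}{\textsc{Quadratic Splitting}}
\newcommand{\Pb}[4]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{#3:} #4\end{minipage}}\end{center}}

\title{Forming Coalitions of Bounded Size Is Fixed-Parameter Tractable\\ in Neighborhood Diversity}
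\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a large population must be divided into teams of bounded size, and that its members come in only a few kinds. Can the best division be found efficiently? In graph terms, this asks whether \CCF{} is fixed-parameter tractable (FPT) parameterized by \emph{neighborhood diversity}, a question that has been left open in recent work.

We show that it is, in a strong form. For $n$ agents of $d$ types, with integer utilities of either sign and of absolute value at most $W$, a partition of maximum welfare can be computed in time $(2W)^{2^{\bO(d)}}(\log n)^{\bO(1)}$. The bounds on the size and on the number of teams are both part of the input. The objective is an indefinite quadratic function, and the main step is a structure theorem that makes it concave after a bounded amount of guessing.

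We complement the algorithm with lower bounds for populations given in binary. The double exponential in $d$ is necessary for constant $W$, unless $\mathsf{NP}\subseteq\mathsf{SUBEXP}$. The exponent of $W$ must grow with $d$, unless $\mathsf{FPT}=\mathsf{W}[1]$. For unrestricted utilities, the problem is $\mathsf{NP}$-hard with a constant number of types.
\end{abstract}

\section{Introduction}

Dividing agents into groups is one of the basic tasks of Computational Social Choice. In an \emph{Additively Separable Hedonic Game}~\cite{BJ02}, the agents are the vertices of an edge-weighted graph, and an agent values a coalition by the total weight of its edges to the other members. Teams, rooms and vehicles have limited capacity, so it is natural to maximize the total utility over partitions whose parts have at most $\C$ members~\cite{LHSA}. This is the \CCF{} problem. Its unweighted version is also studied under the name \textsc{$\mathcal T_{h+1}$-Free Edge Deletion}~\cite{EM18}, where $h=\C$.

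The problem is $\mathsf{NP}$-hard already for $\C=3$. Fioravantes, Gahlawat and Melissinos~\cite{FGM} studied it under structural parameters. When $\C$ is unbounded, they showed that the unweighted problem is FPT by vertex cover number and by vertex integrity, and $\mathsf W[1]$-hard by tree-depth and by twin-cover number. They asked about \emph{neighborhood diversity}~\cite{L12}, which counts the types of interchangeable agents. Gaikwad, Maity and Leeja~\cite{GML} obtained FPT algorithms for neighborhood diversity plus $\C$, and for the distance to a clique. They too left neighborhood diversity alone open, for unweighted graphs. With $d$ types, dynamic programming takes time $n^{\bO(d)}$~\cite{AK11}.

Problems with few types are usually solved by integer programming. If the number of coalitions is bounded, one can use the algorithm of Lokshtanov~\cite{L15} for integer quadratic programs with few variables and small coefficients, as was done for \textsc{Max-$q$-Cut} in~\cite{GKK22}. Ari and Hildebrand~\cite{AH26} recently solved indefinite integer quadratic programs in polynomial time in every fixed dimension. If the size of the coalitions is bounded, one can instead use a variable for every possible composition of a coalition. When neither is bounded, we face a \emph{high-multiplicity} problem, similar to \textsc{Bin Packing} with few item sizes~\cite{GR20}. Koana and Kumabe~\cite{KK26} recently proved that the latter is FPT, and Jansen, Ohnesorge and Schumacher~\cite{JOS26} extended their method to convex costs; see also~\cite{KKLMO23}. These results do not apply here, since the welfare of a coalition is in general neither convex nor concave in its composition.

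\subsection*{Our contribution}

We work with a more general problem, \TCF{}, defined in Section~\ref{sec:problem}. Its input gives the number of agents of each of $d$ types in binary, and the weight between every two types. The weights are integers in $[-W,W]$, and the number of coalitions may be bounded as well as their size. Our main result is the following, where $n$ is the number of agents.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
\TCF{} can be solved deterministically in time $(2W)^{2^{\bO(d)}}(\log n)^{\bO(1)}$.
\end{restatable}

This answers the question of~\cite{GML}. It also answers the question of~\cite{FGM} for unweighted graphs and, more generally, whenever the weights are bounded by a function of the parameter. Since negative weights are allowed, several classical partitioning problems are covered at the same time.

\begin{restatable}{corollary}{corND}\label{cor:nd}
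On a graph $G=(V,E)$ of neighborhood diversity $\nd$, each of the following problems can be solved in time $2^{2^{\bO(\nd)}}+\bO(|V|+|E|)$, where $\C$ and $p$ are part of the input:
\begin{enumerate}
\item \CCF{}, that is, \textsc{$\mathcal T_{\C+1}$-Free Edge Deletion};
\item \textsc{Balanced Partitioning} into at most $p$ parts of size at most $\C$;
\item \textsc{Max-$p$-Cut};
\item \textsc{Cluster Editing} into at most $p$ clusters of size at most $\C$.
\end{enumerate}
\end{restatable}

We next ask whether the running time of Theorem~\ref{thm:main} can be improved. Both of our lower bounds hold in the weighted setting of~\cite{FGM}, where the weights are positive and the number of coalitions is free. They do rely on the population being given in binary. The first shows that the dependence on $d$ is optimal, under an assumption weaker than the Exponential Time Hypothesis.

\begin{restatable}{theorem}{thmDouble}\label{thm:double}
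Unless $\mathsf{NP}\subseteq\mathsf{SUBEXP}$, \TCF{} cannot be solved in time $2^{2^{o(d)}}(\log n)^{\bO(1)}$, even if $W$ is an absolute constant.
\end{restatable}

For fixed $d$, our running time is polynomial in $W$ and $\log n$. The second lower bound shows that $W$ cannot be replaced by $\log W$, and that the degree of this polynomial must depend on $d$.

\begin{restatable}{theorem}{thmWeights}\label{thm:weights}
If the weights are given in binary, then \TCF{} is $\mathsf{NP}$-hard for a constant number of types. If they are given in unary, then it is $\mathsf W[1]$-hard parameterized by $d$.
\end{restatable}

In fixed dimension, indefinite quadratic objectives are tractable~\cite{AH26}, and so are high multiplicities with convex costs~\cite{JOS26}. Theorem~\ref{thm:weights} shows that their combination is not. Theorem~\ref{thm:main} shows that, for coalition formation, small weights restore tractability.

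Some of our ingredients come from earlier work. Excluding a solution by moving in both directions along a vector of positive curvature is an idea used in~\cite{L15,AH26}. The last step of our algorithm adapts the residue decomposition of~\cite{KK26,JOS26}. Doubly exponential lower bounds for related integer programs appear in~\cite{JKL,KLMPS}, and we share the use of Chinese remaindering with~\cite{JKL}. The main new ingredient is the structure theory of Section~\ref{sec:structure}.

\section{Preliminaries}

\subsection{Notation}

We write $\N=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$. For $x\in\R^k$ and $B\subseteq[k]$, let $x(B)=\sum_{i\in B}x_i$ and $|x|=x([k])$. The $i$-th unit vector is $e_i$, and a \emph{swap} is a vector $e_i-e_j$ with $i\ne j$. For $S\subseteq[k]$, let $L_S$ be the space of real vectors $v$ that are supported on $S$ and satisfy $|v|=0$.

Two vertices $u,v$ of a graph are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. The \emph{neighborhood diversity} of the graph is the number of classes of this equivalence relation. Each class is a clique or an independent set, and two classes are joined by all possible edges or by none. The classes can be found in linear time by partition refinement.

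\subsection{Problem Formulation}\label{sec:problem}

\Pb{\TCF}{Numbers $n_1,\dots,n_d\in\N$, integer weights $w_{ij}=w_{ji}\in[-W,W]$ for $i,j\in[d]$, and positive integers $\C$ and $p$. There are $n_i$ agents of type $i$, and two distinct agents of types $i$ and $j$ form a pair of weight $w_{ij}$.}{Task}{Partition the agents into at most $p$ coalitions of size at most $\C$, maximizing the total weight of the pairs that share a coalition.}

The output lists compositions of coalitions together with their multiplicities. We assume that $W\ge1$, that $n=\sum_in_i\ge2$, and that $\C,p\le n\le p\C$. Taking $p=n$ leaves the number of coalitions free.

It is convenient to make all coalitions equally large. Put $k=d+1$, and add $n_k=p\C-n$ dummy agents, which have weight $0$ to everyone. Let $Q=(w_{ij})$ be the resulting $k\times k$ matrix, and set
\[
b=(n_1,\dots,n_k),\qquad q(x)=x^\top Qx,\qquad \X=\{x\in\N^k: |x|=\C\}.
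\]
A \emph{solution} is a family of $p$ vectors $x^1,\dots,x^p\in\X$ with sum $b$. We call its members \emph{coalitions}, and we call $\sum_aq(x^a)$ its \emph{value}. The weight of the corresponding partition is $\frac12(\sum_aq(x^a)-\sum_iw_{ii}n_i)$, so it suffices to find a solution of maximum value. Note that $|q(e)|\le4W$ for every swap $e$.

\subsection{Parameterized Complexity and Integer Programming}

A problem is FPT if it can be solved in time $f(\kappa)L^{\bO(1)}$, where $\kappa$ is the parameter and $L$ is the input length. A $\mathsf W[1]$-hard problem is not FPT unless $\mathsf{FPT}=\mathsf W[1]$. The class $\mathsf{SUBEXP}$ is $\bigcap_{\varepsilon>0}\mathsf{DTIME}(2^{L^\varepsilon})$. We use the following known algorithms, all of which are deterministic.

\begin{proposition}[\cite{H05,HK13}]\label{prop:convex}
Consider a bounded subset of $\R^r$ defined by linear and convex quadratic inequalities with rational coefficients. A linear function can be maximized over its integer points in time $2^{r^{\bO(1)}}L^{\bO(1)}$, where $L$ is the input length.
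\end{proposition}

\begin{proposition}[{\cite[Chapter 6]{GLS}, \cite[Chapter 7]{D12}}]\label{prop:oracle}
Let $K\subseteq\R^r$ be a polytope that can be defined by rational inequalities, each of encoding length at most $L$.
\begin{enumerate}
\item Given an oracle for linear optimization over $K$, one can solve the separation problem for $K$ in oracle-polynomial time. One can also write a given rational point of $K$ as a convex combination of at most $\dim K+1$ vertices in oracle-polynomial time.
\item Given a separation oracle for $K$, one can find an integer point of $K$, or conclude that there is none, in $2^{r^{\bO(1)}}L^{\bO(1)}$ steps and oracle calls.
\end{enumerate}
\end{proposition}

\section{Bounded Neighborhood Diversity}

In this section we prove Theorem~\ref{thm:main}. We first establish the properties of optimal solutions, and then present the algorithm.

\subsection{Structure of optimal solutions}\label{sec:structure}

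\noindent\textbf{High-level idea.} An optimal solution can be chosen to use boundedly many distinct vectors. We divide these into \emph{frequent} and \emph{rare} ones. Every frequent vector lies in a slice of $\X$ on which $q$ is concave. The difficulty lies with the rare vectors, around which $q$ may be indefinite.

To deal with them, we partition the types into \emph{blocks}, so that every frequent vector is supported in one block. This has two consequences. First, the frequent coalitions take a multiple of $\C$ agents from each block, so we can guess how many agents of each block the rare coalitions take. Second, a change of the rare coalitions that preserves these totals can be compensated by single swaps in many different frequent coalitions. If the change is scaled by $\theta$, then its second-order effect grows like $\theta^2$, whereas that of the swaps grows only like $\theta$. Optimality therefore forces the value of the rare coalitions to be concave once the totals are fixed.

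\medskip\noindent\textbf{Directions of positive curvature.} The identity $q(x+g)+q(x-g)=2q(x)+2q(g)$ gives the following test.

\begin{observation}\label{obs:exchange}
Let $(x^a)$ be an optimal solution. If $(x^a+g^a)$ and $(x^a-g^a)$ are both solutions, then $\sum_aq(g^a)\le0$.
\end{observation}

To apply the test we need short integer directions. It will matter that the exponent $10$ below does not depend on the dimension.

\begin{lemma}\label{lem:witness}
Let $G$ be a symmetric $r\times r$ matrix and $A$ a matrix with $r$ columns, both with integer entries in $[-H,H]$, where $H\ge1$. Let $M=\operatorname{diag}(m_1,\dots,m_r)$ commute with $G$, where the $m_j$ are positive integers. Suppose that $\Theta\ge\max_jm_j$, and that $\Theta\ge\prod_{j\in J}m_j$ whenever the columns of $A$ indexed by $J$ are linearly independent. Put $\Lambda=(2rH)^r\Theta$.

If $w^\top MGw>0$ for some real $w\in\ker(AM)$, then the same holds for some integer $w\in\ker(AM)$ with $\|w\|_\infty\le\Lambda^{10}$.
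\end{lemma}

\begin{proof}
Delete redundant rows, so that $A$ has $s$ linearly independent rows. An $s\times s$ minor of $AM$ vanishes unless the corresponding columns of $A$ are independent. Hence every such minor has absolute value at most $s!H^s\Theta\le\Lambda$.

Let $\mu>0$ be the maximum of $w^\top MGw$ subject to $AMw=0$ and $w^\top Mw=1$, and let $w$ attain it. The matrix $MG$ is symmetric, so Lagrange's condition gives $M(G-\mu I)w+MA^\top\lambda=0$ for some $\lambda$. Cancelling $M$, we see that $\mu$ is a root of the integer polynomial
\[
\chi(\xi)=\det\begin{pmatrix}G-\xi I&A^\top\\ AM&0\end{pmatrix}.
\]
This polynomial is nonzero, since its coefficient of $\xi^{r-s}$ is $\pm\det(AMA^\top)$. Expand the determinant along its last $s$ rows. There are at most $2^r$ terms. Each is a minor of $AM$ times a polynomial with coefficients of absolute value at most $r!(H+1)^r\le\Lambda$. Thus the coefficients of $\chi$ are at most $\Lambda^3$ in absolute value, and Cauchy's bound on nonzero roots gives $\mu\ge1/(1+\Lambda^3)\ge\Lambda^{-4}$.

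By Cramer's rule, $\ker(AM)$ has a basis of integer vectors with entries in $[-\Lambda,\Lambda]$. Round the coordinates of $\Lambda^9w$ in this basis. We obtain an integer vector $w'=\Lambda^9w+z\in\ker(AM)$ with $\|z\|_\infty\le r\Lambda\le\Lambda^2$. We have $\|w\|_\infty\le1$, and the absolute values of the entries of $MG$ sum to at most $r^2H\Theta\le\Lambda$. Since $\Lambda\ge2$, it follows that
\[
w'^\top MGw'\ge\Lambda^{14}-2\Lambda^{12}-\Lambda^5>0\qquad\text{and}\qquad\|w'\|_\infty\le\Lambda^{10}.\qedhere
\]
\end{proof}

\noindent\textbf{Properties of optimal solutions.} We use the thresholds
\begin{gather*}
\tau=(2kW)^{10k},\qquad \rho=k\tau^2,\qquad R=2^k(\rho+1)^k,\\
T_0=(8k2^kW)^{k2^k}\cdot R\cdot(k\rho)^k,\qquad T_j=T_{j-1}^{70}\quad(j\in[k]).
\end{gather*}
All of them are at most $T_k=(2W)^{2^{\bO(k)}}$.

For the rest of this subsection we fix one optimal solution. Among the optimal solutions, we keep those that minimize $\sum_a\|x^a\|_2^2$. Among these, we take the one whose vector of multiplicities is lexicographically largest, for a fixed order on $\X$. For $S\subseteq[k]$, the \emph{cluster} $S$ consists of the coalitions $x$ with $\{i:x_i\ge\tau\}=S$.

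\begin{lemma}\label{lem:cluster}
Let $x$ and $y$ be two coalitions of the cluster $S$, possibly equal as vectors. Then $q\le0$ on $L_S$, and $\|x-y\|_\infty\le\rho$.
\end{lemma}

\begin{proof}
For every integer $g\in L_S$ with $\|g\|_\infty\le\tau$, we may replace $(x,y)$ by $(x+g,y-g)$ or by $(x-g,y+g)$. Observation~\ref{obs:exchange} gives $q(g)\le0$ for all such $g$. By Lemma~\ref{lem:witness} with $G=Q$, $M=I$ and $\ker A=L_S$, we get $q\le0$ on all of $L_S$.

Put $z=x-y$. The two replacements change the value by $\pm2g^\top Qz+2q(g)$, so
\begin{equation}\label{eq:first}
|g^\top Qz|\le-q(g).
\end{equation}
Now let $A$ be the matrix whose rows are the all-ones vector, the vectors $e_i^\top$ for $i\notin S$, and the vectors $(e_i-e_j)^\top Q$ for distinct $i,j\in S$. By~\eqref{eq:first} and $4W\le\tau$, we have $\|Az\|_\infty\le\tau$.

Consider the vectors $g$ such that every entry of $(g,Ag)$ is zero or has the sign of the corresponding entry of $(z,Az)$. They form a pointed cone containing $z$. By Cramer's rule, its extreme rays are generated by integer vectors with entries of absolute value at most $(2kW)^k\le\tau$. By Carath\'eodory's theorem, $z=\sum_l\alpha_lg_l$ for at most $k$ such generators $g_l$, with $\alpha_l\ge0$. It suffices to prove that $\alpha_l\le\tau$ for every $l$.

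If $Ag_l\ne0$, then $\alpha_l\le\|Az\|_\infty\le\tau$, because there is no cancellation in the sum. Suppose that $Ag_l=0$. Then $g_l\in L_S$ and $Qg_l$ is constant on $S$, so $q(g_l)=0$. By~\eqref{eq:first}, replacing $(x,y)$ by $(x-g_l,y+g_l)$ gives another optimal solution. This replacement cannot decrease the sum of squared norms, so $g_l^\top z\le\|g_l\|_2^2$. The sign conditions give $g_l^\top z\ge\alpha_l\|g_l\|_2^2$, and hence $\alpha_l\le1$.
\end{proof}

\begin{lemma}\label{lem:few}
The solution uses at most $R$ distinct vectors. Every cluster contains at most $k$ distinct vectors of multiplicity at least $T_0$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:cluster}. For the second, suppose that $x_{(0)},\dots,x_{(k)}$ are distinct vectors of one cluster, each of multiplicity at least $T_0$. The $k$ differences $x_{(l)}-x_{(0)}$ lie in the $(k-1)$-dimensional space $L_{[k]}$ and have entries in $[-\rho,\rho]$. By Cramer's rule, there is a nonzero integer vector $\alpha$ with $\sum_l\alpha_l=0$, $\sum_l\alpha_lx_{(l)}=0$ and $\|\alpha\|_\infty\le(k\rho)^k\le T_0$.

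Adding $\alpha$ or $-\alpha$ to the multiplicities gives two new solutions. The value and the sum of squared norms are linear in the multiplicities, so both new solutions tie with ours in these two criteria. One of them is lexicographically larger, a contradiction.
\end{proof}

We now define the blocks. For distinct $i,j\in[k]$, let $\omega(i,j)$ be the number of coalitions $x$ with $x_i,x_j\ge1$. For $l\in[k]$, let $\Pi_l$ be the partition of $[k]$ into the connected components of the graph with edge set $\{ij:\omega(i,j)\ge T_l\}$. Then $\Pi_{l+1}$ refines $\Pi_l$. Let $t\in[k]$ be the least index with $|\Pi_t|\le t$; it exists because $|\Pi_k|\le k$. Put
\[
\Pi=\Pi_t,\qquad T=T_{t-1},\qquad \pi(v)=(v(B))_{B\in\Pi}\quad\text{for }v\in\R^k.
\]
The parts of $\Pi$ are the \emph{blocks}. A coalition is \emph{frequent} if its vector has multiplicity at least $T$, and \emph{rare} otherwise. By Lemma~\ref{lem:few}, there are at most $RT\le T^2$ rare coalitions.

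\begin{lemma}\label{lem:blocks}
The following statements hold.
\begin{enumerate}
\item For each block $B$, the sum $a_B$ of $x(B)$ over the rare coalitions $x$ satisfies $a_B\equiv b(B)\pmod\C$ and $0\le a_B\le\C T^2$.
\item If $J$ is a family of pairs $(i,j)$ whose vectors $\pi(e_i-e_j)$ are linearly independent, then $\prod_{(i,j)\in J}\omega(i,j)\le T^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t=1$, then there is one block and $J$ is empty, so both statements are clear. Let $t\ge2$. The choice of $t$ gives $|\Pi_l|\ge l+1$ for $1\le l<t$. In particular, $|\Pi_{t-1}|\ge t\ge|\Pi_t|$, and so $\Pi_{t-1}=\Pi$.

Any two types in the support of a frequent coalition $x$ satisfy $\omega(i,j)\ge T_{t-1}$. Hence the support lies in one block, and $x(B)\in\{0,\C\}$ for every block $B$. This proves the first statement.

The pairs of $J$ form a forest on the $t$ blocks, so $|J|\le t-1$. For $1\le l<t$, each pair with $\omega(i,j)\ge T_l$ lies inside a part of $\Pi_l$. The forest therefore contains at most $t-|\Pi_l|\le t-l-1$ such pairs. Taking $l=t-a$, we find that the $a$-th largest value of $\omega$ on $J$ is less than $T_{t-a}$. The product is thus at most $T_{t-1}T_{t-2}\cdots T_1\le T^2$.
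\end{proof}

For each $S\subseteq[k]$, let $m_S$ be the number of rare coalitions in the cluster $S$. From now on, sums over $S$ range over the sets with $m_S>0$. For such a set, let $y^S$ be the coordinatewise minimum of these $m_S$ coalitions, and let $F_S=\{i:y^S_i\ge T_t\}$. Define
\begin{equation}\label{eq:V}
\V=\Big\{(v^S)_S:\ v^S\in L_{F_S}\text{ for all }S,\quad \pi\Big(\sum_Sm_Sv^S\Big)=0\Big\}.
\end{equation}
The next lemma is the core of the proof.

\begin{lemma}\label{lem:concave}
Every $(v^S)_S\in\V$ satisfies $\sum_Sm_Sq(v^S)\le0$.
\end{lemma}

\begin{proof}
Suppose not. We first find a short integer counterexample. For each nonempty $F_S$, choose $i_S\in F_S$ and use the swaps $e_i-e_{i_S}$, for $i\in F_S\setminus\{i_S\}$, as a basis of $L_{F_S}$. This gives $r\le k2^k$ coordinates $w_{S,i}$ in total. In these coordinates, the form is $w^\top MGw$ and $\V=\ker(AM)$, where
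\begin{itemize}
\item $G$ is block diagonal, and its block for $S$ is the matrix of $q$ on $L_{F_S}$, with entries in $[-4W,4W]$;
\item $M$ equals $m_SI$ on the block for $S$, and so commutes with $G$;
\item the column of $A$ indexed by $(S,i)$ is $\pi(e_i-e_{i_S})$.
\end{itemize}
Every rare coalition of the cluster $S$ contains both types $i$ and $i_S$, so $m_S\le\omega(i,i_S)$. By Lemma~\ref{lem:blocks} and $m_S\le T^2$, we may apply Lemma~\ref{lem:witness} with $H=4W$ and $\Theta=T^2$. Since $(2rH)^r\le T_0\le T$, we obtain an integer point $(v^S)_S\in\V$ with
\[
\sum_Sm_Sq(v^S)\ge1\qquad\text{and}\qquad\|v^S\|_1\le2kT^{30}\le T^{31}.
\]

Let $u=\sum_Sm_Sv^S$. Then $\|u\|_1\le T^{33}$, and $u(B)=0$ for every block $B$. Thus $-u$ is a sum of at most $T^{33}$ swaps, each inside a block. The two types of such a swap are connected by a path in the graph defining $\Pi_t$. Splitting the swaps along these paths, we write $-u$ as a sum of $\ell\le T^{34}$ swaps $e_i-e_j$, each with $\omega(i,j)\ge T_t=T^{70}$.

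Put $\theta=T^{35}$, and take $\theta$ copies of each of these swaps. For every copy of $e_i-e_j$, choose a frequent coalition containing both types $i$ and $j$, using no coalition twice. This can be done greedily, since there are at most $T^{69}$ copies and each has at least $T^{70}-T^2$ candidates.

Now perturb the solution. Add $\theta v^S$ to every rare coalition of every cluster $S$, and add to each chosen frequent coalition its swap. The changes sum to $\theta u-\theta u=0$ and preserve the size of every coalition. All entries stay nonnegative, because $v^S$ is supported on $F_S$ and $\theta\|v^S\|_\infty\le T^{66}\le T_t$. The same is true if all changes are subtracted. However, the sum of $q$ over the changes is at least
\[
\theta^2-4W\theta\ell\ge\theta\,(T^{35}-4WT^{34})>0.
\]
This contradicts Observation~\ref{obs:exchange}.
\end{proof}

\subsection{FPT algorithm parameterized by $d+W$}

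We need one more tool. It is a form of the residue decomposition of Koana and Kumabe~\cite{KK26}, and we include its short proof.

\begin{lemma}\label{lem:residue}
Let $K$ be a nonempty polytope of dimension at most $k$, whose vertices are integer vectors that are pairwise congruent modulo $k$. For $\mu\in\N$, every integer point $Z\in\mu K$ is a sum of $\mu$ integer points of $K$. Given a linear optimization oracle for $K$, such a sum can be found in oracle-polynomial time, with $\mu$ and the multiplicities written in binary.
\end{lemma}

\begin{proof}
Using Proposition~\ref{prop:oracle}, write $Z=\sum_{l=0}^k\alpha_lv_l$, where the $v_l$ are vertices, $\alpha_l\ge0$ and $\sum_l\alpha_l=\mu$. After splitting off $\lfloor\alpha_l\rfloor$ copies of each $v_l$, we may assume that $\mu\le k$. If $\mu\le1$, we are done.

Otherwise $\sum_l\lfloor k\alpha_l\rfloor>k\mu-(k+1)\ge k-1$. So there are integers $0\le\beta_l\le k\alpha_l$ with sum $k$. The point $v=\frac1k\sum_l\beta_lv_l$ lies in $K$, and it is integral by the congruence. Also $Z-v=\sum_l(\alpha_l-\beta_l/k)v_l\in(\mu-1)K$. We split off $v$ and repeat.
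\end{proof}

\thmMain*

\begin{proof}
We enumerate guesses, compute at most one solution for each, and return the best solution found.

\smallskip\noindent\textbf{The guesses.} A guess consists of the following data.
\begin{enumerate}
\item A partition $\Pi$ of $[k]$ and, for each $B\in\Pi$, an integer $a_B\equiv b(B)\pmod\C$ with $0\le a_B\le\C T_k$.
\item For each $S\subseteq[k]$, an integer $0\le m_S\le T_k$. If $m_S>0$, also a vector $s^S\in\{0,\dots,T_k\}^k$, a set $F_S\subseteq[k]$, and a number $\bar y^S_i\in\{0,\dots,T_k\}$ for every $i\notin F_S$.
\item A list of at most $k2^k$ triples $(S_j,u^j,\varrho^j)$. Here $S_j\subseteq[k]$, the vector $u^j$ has an entry in $\{0,\dots,\tau-1\}$ for every $i\notin S_j$, and $\varrho^j\in\{0,\dots,k-1\}^k$.
\end{enumerate}
This amounts to $2^{\bO(k)}$ choices, each with at most $T_k+1$ options. So there are $(2W)^{2^{\bO(k)}}$ guesses. We keep a guess only if $\sum_Sm_S\le p$, each $\sigma_S=|s^S|/m_S$ is an integer, $q\le0$ on each $L_{S_j}$, and $\sum_Sm_Sq(v^S)\le0$ on the space $\V$ defined from the guess by~\eqref{eq:V}. These conditions can be tested by linear algebra.

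The solution of Section~\ref{sec:structure} determines a \emph{correct} guess. It uses the data $\Pi$, $a_B$, $m_S$ and $F_S$ defined there, with $\bar y_i^S=y_i^S$. The vector $s^S$ is the sum of $x-y^S$ over the rare coalitions $x$ of the cluster $S$; its entries are at most $\rho T^2\le T_k$. There is one triple for each distinct frequent vector $x$, which records its cluster, its entries outside that set, and $x\bmod k$. Lemmas~\ref{lem:cluster}--\ref{lem:concave} show that this guess is enumerated and kept. In particular, Lemma~\ref{lem:cluster} applies to two copies of each frequent vector.

\smallskip\noindent\textbf{The rare coalitions.} Fix a guess that is kept. For each $S$, we find vectors $z^{S,1},\dots,z^{S,m_S}\in\N^k$ that maximize $o_S=\sum_aq(z^{S,a})$ subject to $|z^{S,a}|=\sigma_S$ and $\sum_az^{S,a}=s^S$. Dynamic programming over the partial sums does this in time $T_k^{\bO(k)}$.

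Let $Y$ be the polytope of all real $y=(y^S)_S\ge0$ such that
\[
|y^S|=\C-\sigma_S,\qquad y^S_i=\bar y^S_i\quad(i\notin F_S),\qquad \sum_S(m_Sy^S+s^S)(B)=a_B\quad(B\in\Pi).
\]
For an integer point $y\in Y$, the vectors $y^S+z^{S,a}$ belong to $\X$, and their total value is
\[
h(y)=\sum_S\big(m_Sq(y^S)+2(y^S)^\top Qs^S+o_S\big).
\]
The equations of $Y$ define a translate of $\V$, and $h$ is concave on this translate. Put $D=pW\C^2$, which bounds the absolute value of the sum of $q$ over any $p$ or fewer vectors of $\X$. Define
\[
K_0=\conv\{(y,\eta)\text{ integral}:\ y\in Y,\ -D\le\eta\le h(y)\}.
\]
By concavity, every $(y,\eta)\in K_0$ satisfies $\eta\le h(y)$.

\smallskip\noindent\textbf{The frequent coalitions.} For the $j$-th triple, let $P_j$ be the polytope of all real $x\ge0$ with $|x|=\C$ and $x_i=u^j_i$ for $i\notin S_j$. Its equations define a translate of $L_{S_j}$, on which $q$ is concave. Define
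\[
K_j=\conv\{(x,\eta)\text{ integral}:\ x\in P_j,\ -D\le\eta\le q(x),\ (x,\eta)\equiv(\varrho^j,q(\varrho^j))\bmod k\}.
\]
This polytope has dimension at most $k$, and each of its points satisfies $x\in P_j$ and $\eta\le q(x)$. We discard the guess if $K_0$ or some $K_j$ is empty.

\smallskip\noindent\textbf{The integer program.} We solve the following program, in which all variables are integral:
\begin{align*}
\text{maximize}\quad&\eta_0+\sum_{j\ge1}\eta_j\\
\text{subject to}\quad&(y,\eta_0)\in K_0,\\
&(X_j,\eta_j)\in\mu_jK_j,\quad 0\le\mu_j\le p\qquad(j\ge1),\\
&\sum_S(m_Sy^S+s^S)+\sum_{j\ge1}X_j=b.
\end{align*}
Take any feasible point. By Lemma~\ref{lem:residue}, $X_j$ is a sum of $\mu_j$ vectors of $\X$ of total value at least $\eta_j$. The vectors $y^S+z^{S,a}$ have total value at least $\eta_0$. Together, all these vectors sum to $b$, and there are exactly $p$ of them because $|b|=p\C$. They form a solution whose value is at least the objective.

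Conversely, consider the correct guess. Take $y^S$ as in Section~\ref{sec:structure}, and put $\eta_0=h(y)$. By the choice of $o_S$, this is at least the total value of the rare coalitions. If the $j$-th frequent vector $x$ has multiplicity $\mu_j$, put $(X_j,\eta_j)=\mu_j(x,q(x))$. This point is feasible, and its objective is at least the optimum value. Hence the algorithm returns an optimal solution.

\smallskip\noindent\textbf{Running time.} The program has $2^{\bO(k)}$ variables, and all numbers involved have $2^{\bO(k)}\log(2Wn)$ bits. Proposition~\ref{prop:convex} gives a linear optimization oracle for $K_0$ and for each $K_j$. To apply it, we remove the congruences by an affine substitution. We also compose $h$ or $q$ with the orthogonal projection onto the affine space on which it is concave, which makes it concave everywhere.

The constraints on $(X_j,\eta_j,\mu_j)$ describe the polytope $\conv(\{0\}\cup p(K_j\times\{1\}))$, so we can optimize over this polytope too. By Proposition~\ref{prop:oracle}, we obtain a separation oracle for the whole feasible region. The same proposition, with binary search on the objective, solves the program in time $2^{2^{\bO(k)}}(\log(2Wn))^{\bO(1)}$. Multiplying by the number of guesses gives the claimed bound.
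\end{proof}

\corND*

\begin{proof}
Use the twin classes as types. For the first two problems, give weight $1$ to edges and $0$ to non-edges, with $p=|V|$ in the first. For \textsc{Max-$p$-Cut}, use weights $-1$ and $0$, with $\C=|V|$. For \textsc{Cluster Editing}, use weights $1$ and $-1$; the number of edits is then $|E|$ minus the weight of the partition. Apply Theorem~\ref{thm:main} with $W=1$, and use $f\cdot(\log|V|)^{\bO(1)}\le f^2+\bO(|V|)$.
\end{proof}

\section{Lower Bounds}

Both lower bounds go through the following problem. We call its $p$ vectors \emph{rooms}, and their coordinates \emph{types}.

\Pb{\QS}{A symmetric $k\times k$ integer matrix $\Gamma$ with entries in $[-H,H]$, where $H\ge1$, a nonzero vector $b\in\N^k$, a positive integer $p$, and an integer $\beta$.}{Question}{Are there $x^1,\dots,x^p\in\N^k$ with sum $b$ whose \emph{cost} $\sum_a(x^a)^\top\Gamma x^a$ is at most $\beta$?}

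\begin{lemma}\label{lem:split}
\QS{} reduces in polynomial time to \TCF{} with $k+1$ types, weights in $[2H,4H]$, and a free number of coalitions.
\end{lemma}

\begin{proof}
Put $\C=|b|$. Take $b_i$ agents of type $i$, and $(p-1)\C$ agents of a new type, for which we extend $\Gamma$ by zeros. Set $w_{ij}=3H-\Gamma_{ij}$.

Suppose that a partition has more than $p$ nonempty coalitions, and let the smallest have size $s$. The others have enough free places for its members. Moving them there creates at least $s^2$ pairs and destroys at most $\binom s2$ pairs. This gains at least $2Hs^2-4H\binom s2>0$. So an optimal partition has exactly $p$ coalitions, all of size $\C$.

Such partitions correspond to splittings of $b$, padded with the new type. The weight of the partition is $3Hp\binom\C2-\frac12(\text{cost}-\sum_i\Gamma_{ii}b_i)$, and the lemma follows.
\end{proof}

\subsection{Intractability below double-exponential time}

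We reduce from the following $\mathsf{NP}$-complete problem~\cite{GJ79}.

\Pb{\textsc{Exact Cover by 3-Sets}}{A finite universe, and three-element sets $S_1,\dots,S_p$ whose union is the universe.}{Question}{Does some subfamily contain every element exactly once?}

\noindent\textbf{High-level idea.} The cost forces every room to satisfy a fixed system of constraints. With logarithmically many types, this system lets a room look up one set in a table stored in a few large integers. The total amount of a single type then certifies that the selected sets form an exact cover.

\medskip\noindent\textbf{The construction.} We use variables over $\N$ and three kinds of \emph{basic constraints}: constants $x_i=c_i$, homogeneous linear equations, and exclusions $x_ix_j=0$.

The relation ``$uv=w$ and $u<2^\ell$'' can be expressed with $\bO(\ell)$ basic constraints. Put $v_0=v$ and $u_0=w_0=0$. For $j\in[\ell]$, require
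\begin{gather*}
o_j=1,\qquad g_j+g_j'=o_j,\qquad v_j=v_{j-1},\qquad t_j+t_j'=v_j,\qquad g_jt_j'=0,\qquad g_j't_j=0,\\
u_j=2u_{j-1}+g_j,\qquad w_j=2w_{j-1}+t_j.
\end{gather*}
Finally, require $u=u_\ell$ and $w=w_\ell$. These constraints say that the $g_j$ are the binary digits of $u$ and that $t_j=g_jv$. So they express the relation, and $u$ and $v$ determine all other variables.

Let $L$ be the length of the given instance. By the prime number theorem, there is a power of two $Y=L^{\bO(1)}$ for which the following choices are possible. We identify the elements of the universe with distinct primes below $Y$, and we give the sets $S_a$ distinct primes $r_a\in[Y,Y^2)$. Let $E$ be the product of the elements, and let $F=\prod_ar_a$. For $j\in[3]$, the Chinese Remainder Theorem gives $0\le A_j<F$ such that $A_j\bmod r_a$ is the $j$-th element of $S_a$ for every $a$. Consider the system
\begin{gather*}
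r=Y+r',\qquad rf=F,\qquad r<Y^2,\\
rf_j+z_j=A_j,\qquad z_jh_j=E,\qquad z_j<Y\qquad(j\in[3]),\\
t+t'=h_1+h_2+h_3,\qquad tt'=0.
\end{gather*}
We introduce a variable for each constant and each product, and expand the products as above. The result is a system $\Sigma$ of basic constraints with $\bO(\log L)$ variables. Its linear coefficients are bounded, and each variable occurs in a bounded number of constraints.

A divisor of $F$ in $[Y,Y^2)$ is one of the primes $r_a$. So $\Sigma$ has exactly two solutions for each $a\in[p]$. In both, $r=r_a$ and $\{z_1,z_2,z_3\}=S_a$. They differ only in $(t,t')$, which is $(c(a),0)$ or $(0,c(a))$, where $c(a)=\sum_{z\in S_a}E/z$.

The types are the variables of $\Sigma$. For a variable $i$ other than $t$ and $t'$, let $b_i$ be the sum over $a\in[p]$ of its value in a solution with $r=r_a$. Put $b_t=\sum_zE/z$, where $z$ ranges over the universe, and $b_{t'}=\sum_ac(a)-b_t\ge0$. Define $\Gamma$ by
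\[
x^\top\Gamma x=\sum_{\text{constants }x_i=c_i}x_i^2+\sum_{\text{equations }\lambda(x)=0}\lambda(x)^2+\sum_{\text{exclusions }x_ix_j=0}2x_ix_j,
\]
and put $\beta=p\sum_ic_i^2$. The entries of $\Gamma$ are bounded by an absolute constant.

\thmDouble*

\begin{proof}
A variable with the constraint $x_i=c_i$ has $b_i=pc_i$. It therefore contributes at least $pc_i^2$ through the first sum, with equality only if it equals $c_i$ in every room. All other terms are nonnegative. Hence a splitting of $b$ has cost at most $\beta$ if and only if every room satisfies $\Sigma$.

Given an exact cover, let room $a$ be the solution with $r=r_a$, with $t>0$ exactly when $S_a$ is in the cover. These rooms sum to $b$.

Conversely, suppose that $p$ solutions of $\Sigma$ sum to $b$. The rooms with $t>0$ define a multiset of sets. If it covers the element $z$ exactly $\gamma_z$ times, then $\sum_z\gamma_zE/z=\sum_zE/z$. Reducing modulo $z$ gives $\gamma_z\equiv1\pmod z$, so $\gamma_z\ge1$ for every $z$. The same equality then forces $\gamma_z=1$ for every $z$, and we have an exact cover.

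Lemma~\ref{lem:split} now yields, in polynomial time, an equivalent instance with bounded weights, $d=\bO(\log L)$ and $\log n=L^{\bO(1)}$. An algorithm as in the statement would solve an $\mathsf{NP}$-complete problem in time $2^{L^{o(1)}}$.
\end{proof}

\subsection{Intractability for large weights}

The previous construction spends $\bO(\ell)$ types to multiply by an $\ell$-bit number. We now multiply with a constant number of types, at the price of larger weights. We first show that rooms can be given different roles.

\begin{lemma}\label{lem:rooms}
Suppose that the rooms of a \QS{} instance are divided into $s$ classes, where class $j$ has $p_j$ rooms and a list of the types that these rooms may contain. This variant reduces in polynomial time to \QS{} with $k+s$ types and entries of absolute value at most $\max\{H,2\}$.
\end{lemma}

\begin{proof}
Put $Z=|\beta|+H|b|^2+1$ and $K=2(p+1)Z$. For each class $j$, add an \emph{anchor} type of total amount $p_jK$. A room with original vector $x$ and anchor vector $\alpha$ now costs
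\[
x^\top\Gamma x+|\alpha|^2+2\sum_{j<j'}\alpha_j\alpha_{j'}+2\sum_j\ \sum_{i\text{ not listed for }j}\alpha_jx_i.
\]
The new threshold is $\beta+pK^2$. A splitting that respects the lists is extended by placing $K$ anchors of the appropriate type in each room. This adds exactly $pK^2$ to its cost.

Conversely, take a splitting that meets the new threshold. Summing over the rooms, we have $\sum|\alpha|^2=pK^2+\sum(|\alpha|-K)^2$ and $\sum x^\top\Gamma x\ge-H|b|^2$. So the terms $(|\alpha|-K)^2$ and the two penalty sums add up to less than $Z$. In particular, $|\alpha|$ differs from $K$ by less than $Z$ in every room. A room with two anchor types, or with a type not listed for its anchor, would pay a penalty of at least $|\alpha|-1\ge Z$. So there is no such room.

If $p_j'$ rooms contain anchor $j$, then $|p_j'K-p_jK|\le pZ<K$, and so $p_j'=p_j$. The original types thus form a splitting that respects the lists, and its cost is at most $\beta$.
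\end{proof}

An \emph{$N$-system} of size $s$ has at most $s$ variables over $\N$ and at most $s$ constraints. Each constraint is either a linear equation with coefficients in $\{-1,0,1\}$ and an arbitrary integer right-hand side, or a \emph{product} ``$uv=w$ and $u\le N$''.

\begin{lemma}\label{lem:product}
Given an $N$-system of size $s$ and an integer $U$, with $N,U\ge1$ and all numbers in binary, we can construct in polynomial time an instance of \QS{} with $\bO(s)$ types and $H=\bO(sN)$, with the following property. If the system has a solution with all values at most $U$, then the instance is a yes-instance. If the instance is a yes-instance, then the system has a solution.
\end{lemma}

\begin{proof}
\textbf{A sum of squares.} For each product $uv=w$, create four \emph{token} types $g,g',t,t'$ and $N$ \emph{worker} rooms. In a formula concerning one worker, the same letters denote its amounts of these tokens. For each of the four tokens $j$, let $X_j$ be its total amount in the workers, and introduce a new variable $y_j$. Put $\nu_g=\nu_{g'}=1$ and $\nu_t=\nu_{t'}=v$. Add the linear equations $y_g=u+1$ and $y_t=w+v$ to the system.

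Let $\Phi$ be the sum of the squared residuals of all linear equations, plus the following term for each product:
\[
\sum_{\text{workers}}\Big((g+g'-1)^2+(t+t'-v)^2+2gt'+2g't\Big)+\sum_j(X_j+\nu_j-y_j)^2.
\]
Clearly $\Phi\ge0$. If $\Phi=0$, then every worker has $(g,t)=(1,v)$ or $(g,t)=(0,0)$. Moreover, $X_g=u$ and $X_t=w$. Hence $u\le N$ and $uv=w$, so the system is satisfied. Conversely, a solution with values at most $U$ extends to a zero of $\Phi$ in which all variables and all $X_j$ are at most $B=(N+1)U$.

When we expand $\Phi$, the terms $\nu_jX_j$ cancel. We obtain
\begin{equation}\label{eq:phi}
\Phi=\sum_{\text{workers}}\phi(g,g',t,t')+\sum_j(X_j-y_j)^2+\Psi,
\end{equation}
where the sums now range over all products, and $\phi=(g+g')^2+(t+t')^2+2gt'+2g't$. Here $\Psi$ is an integer quadratic polynomial in the old and new variables only. Its quadratic coefficients are $\bO(sN)$.

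\smallskip\noindent\textbf{The rooms.} We realize $2\Phi$, up to an additive constant, as a cost with lists. Every token and every variable is a type of total amount $B$. The workers of a product may contain only its four tokens. One \emph{control} room may contain all variable types, and the amount of a variable in this room is its value. Each variable $y$ also has a \emph{store} room, which may contain $y$ and, if $y=y_j$, the token $j$. Thus the store of $y$ holds $B-y$ units of $y$, and the store of $y_j$ also holds $B-X_j$ tokens.

On the four tokens of a product, let $\Gamma$ be the matrix of $2\phi$. In particular, $\Gamma_{jj}=2$. Put $\Gamma_{jy_j}=-2$. The store of $y_j$ then costs
\[
2(X_j-y_j)^2+(\Gamma_{y_jy_j}-2)(B-y_j)^2.
\]
The total cost is therefore twice the first two sums in~\eqref{eq:phi}, plus a polynomial $\Psi'$ in the variables. In $\Psi'$, the coefficient of $yy'$ for distinct variables is $2\Gamma_{yy'}$. The coefficient of $y^2$ is $2\Gamma_{yy}-2$ if $y$ is one of the $y_j$, and $2\Gamma_{yy}$ otherwise. So we can choose these entries of $\Gamma$ to be integers of absolute value $\bO(sN)$ such that $\Psi'$ and $2\Psi$ have the same quadratic part.

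Up to a constant, $2\Psi-\Psi'$ now equals $\sum_y2\lambda_yy$ for some integers $\lambda_y$. For each $y$, add a type of total amount equal to the absolute value of $\lambda_y$, allowed only in the control room. Its entry of $\Gamma$ with $y$ is the sign of $\lambda_y$. All entries not yet defined are zero.

The cost is now $2\Phi+\beta$ for a known constant $\beta$, which we take as the threshold. There are $\bO(s)$ types and $\bO(s)$ classes of rooms, so Lemma~\ref{lem:rooms} completes the construction.
\end{proof}

\thmWeights*

\begin{proof}
Manders and Adleman~\cite{MA78} proved that it is $\mathsf{NP}$-complete to decide, for positive integers $\alpha_1,\alpha_2,\alpha_3$, whether $\alpha_1x^2+\alpha_2y=\alpha_3$ has a solution in $\N$. Put $N=U=\max_i\alpha_i$. The equation can be written as an $N$-system of constant size with three products, in which all values are at most $U$. Lemmas~\ref{lem:product} and~\ref{lem:split} give the first statement.

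For the second, we reduce from the $\mathsf W[1]$-hard problem of finding a clique of size $\kappa$ in a graph $G$. Choose $Y=|V(G)|^{\bO(1)}$ so that the vertices can be numbered below $Y$, and every ordered pair $a$ of adjacent vertices can be given its own prime $r_a\in[Y,Y^2)$. Let $F=\prod_ar_a$. Choose $0\le A_1,A_2<F$ such that $a=(A_1\bmod r_a,\,A_2\bmod r_a)$ for every $a$.

Take variables $z_1,\dots,z_\kappa$, with the equations $z_i+z_i'=Y-1$. For each pair $i<j$, take new variables $r,r',f,f_1,f_2$ and require
\[
r=Y+r',\qquad rf=F,\qquad rf_1+z_i=A_1,\qquad rf_2+z_j=A_2,\qquad r\le Y^2-1.
\]
These constraints force $r=r_a$ for some $a$, and then $(z_i,z_j)=a$. Conversely, they can be satisfied whenever $z_i$ and $z_j$ are adjacent. So the system is solvable if and only if $G$ has a clique of size $\kappa$.

After introducing a variable for each product, we have an $N$-system of size $\bO(\kappa^2)$, with $N=Y^2-1$. All values in its solutions are at most $U=\max\{F,Y^2\}$. Lemmas~\ref{lem:product} and~\ref{lem:split} produce an equivalent instance with $\bO(\kappa^2)$ types and polynomially bounded weights.
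\end{proof}

\section{Conclusion}

We have shown that welfare maximization with bounded coalition sizes is FPT in the number of agent types and the largest weight, with a running time polylogarithmic in the number of agents. In particular, \CCF{} is FPT parameterized by neighborhood diversity. For populations given in binary, the double exponential in the number of types and the dependence on the weights are both necessary.

Three questions remain. First, our lower bounds do not exclude an algorithm running in time $f(d)n^{\bO(1)}$ for arbitrary weights. By Lemma~\ref{lem:product}, such an algorithm would solve systems of $s$ additions and multiplications over $\{0,\dots,U\}$ in time $f'(s)U^{\bO(1)}$, so it would have to be a general method for bounded Diophantine equations. Second, Theorem~\ref{thm:double} uses weights bounded by a constant, and we do not know whether the double exponential is needed for unweighted graphs. Finally, Lemma~\ref{lem:blocks} relies on all coalitions having the same size after padding. It would be interesting to decide whether the problem remains tractable when coalition sizes are also bounded from below.

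\end{document}
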